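\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}

\title{A short proof of the convergence of Cahn--Hilliard systems\\
to nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colli and Fukao proved that the Neumann problem for a nonlinear diffusion equation with a maximal monotone graph is a limit of Cahn--Hilliard systems. A short proof of their theorem is given, under both of their sets of assumptions. The defect in the limiting constitutive law is estimated before the mean value of the chemical potential, and it is shown to vanish strongly. One stability inequality then yields convergence, uniqueness and both of the known error estimates. Neither a regularized system nor a strong compactness theorem is used.

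\vspace{2mm}
\noindent\textbf{Key words:} Cahn--Hilliard system, nonlinear diffusion, maximal monotone graph, error estimate.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K25, 35K65, 35B25, 47H05.
\end{abstract}

\section{Introduction}

This note deals with the nonlinear diffusion problem
\begin{equation}\tag*{(P)}
\begin{gathered}
\partial_t u-\Delta\xi=g,\quad \xi\in\beta(u)\quad\text{in }Q:=\Omega\times(0,T),\\
\partial_\nu\xi=h\quad\text{on }\Sigma:=\Gamma\times(0,T),\qquad u(0)=u_0\quad\text{in }\Omega,
\end{gathered}
\end{equation}
and with its approximation, as $\e\searrow0$, by the Cahn--Hilliard system
\begin{equation}\tag*{(P)$_\e$}
\begin{gathered}
\partial_t u_\e-\Delta\mu_\e=0\quad\text{in }Q,\\
\mu_\e=-\e\Delta u_\e+\xi_\e+\pi_\e(u_\e)-f,\quad \xi_\e\in\beta(u_\e)\quad\text{in }Q,\\
\partial_\nu\mu_\e=\partial_\nu u_\e=0\quad\text{on }\Sigma,\qquad u_\e(0)=u_{0\e}\quad\text{in }\Omega.
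\end{gathered}
\end{equation}
Here $T\in(0,\infty)$, and $\Omega\subset\R^d$ is a smooth bounded domain with boundary $\Gamma$ and outer normal $\nu$. The graph $\beta$ is maximal monotone, $\pi_\e$ is a small Lipschitz perturbation, and $f$ solves $-\Delta f=g$, $\partial_\nu f=h$. Suitable choices of $\beta$ give the Stefan and Hele-Shaw problems and the porous media and fast diffusion equations.

The Hilbert space theory of (P) is classical, see \cite{Dam77,Ken90}. The convergence of (P)$_\e$ to (P) is due to Colli and Fukao \cite[Theorem~2.3]{CF16}, after the work \cite{Fuk16} on the Stefan problem. They add a viscosity term to (P)$_\e$ and replace $\beta$ by its Yosida approximation. For this second approximation they bound, in turn, the energy, the $L^1$ norm of the nonlinearity, the mean value of the chemical potential, its $H^1$ norm, the $L^2$ norm of the nonlinearity, and $\e\Delta u_\e$. Two passages to the limit follow, and a further estimate gives a rate. The same scheme is applied to Robin conditions in \cite{FM}. Kurima and Yokota \cite{KY} dispense with the second approximation, and Fukao, Kurima and Yokota \cite{FKY} replace compactness by Cauchy's criterion. These two papers treat a single-valued $\beta$ and the operator $-\Delta+1$, for which no mean value has to be controlled. In \cite{FKY} it is also assumed that $h=0$ and $|\pi_\e'|<\e$.

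Our aim is a short proof of the full theorem of \cite{CF16}. We regard a solution of (P)$_\e$ as a solution of (P) up to the residual
\begin{equation}\label{res}
R_\e:=\xi_\e-\mu_\e-f=\e\Delta u_\e-\pi_\e(u_\e).
\end{equation}
The point is to estimate $R_\e$ right after the energy. This is possible because $\Delta u_\e$ is orthogonal to constants, so the unknown mean value of $\mu_\e$ does not enter. We find that $R_\e\to0$ strongly in $L^2(Q)$, with a rate. Then \eqref{res} bounds $\xi_\e$ up to its mean value, and the separate $L^1$ and $L^2$ estimates of the nonlinearity disappear. The same fact turns the uniqueness argument for (P) into a proof of convergence and of the error estimates. No regularization is needed, since the estimates come from the subgradient inequality with three kinds of comparison functions: the heat flow of $u_\e(t)$, two constants, and the earlier state $u_\e(t-\tau)$.

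The individual tools are known, and the contribution is their arrangement. Inequality \eqref{sign} below is of Brezis--Strauss type \cite{BS73}; for its derivation from Jensen's inequality see \cite{AB92}. The use of an interior mean value to control the chemical potential goes back at least to \cite{KNP95}, and backward differences are used as in \cite{AL83}. The interpolation in Lemma~3.3 and the test by $u_\e$ in Lemma~3.2 come from \cite[Sections~5 and~6]{CF16}. The use of Cauchy's criterion comes from \cite{FKY}, and the limit is identified by Minty's device \cite{Min62}.

Section~2 states the theorem, and Sections~3 and~4 contain its entire proof. Section~5 reads off the error estimates. The theorem concerns given solutions of (P)$_\e$; their existence, for fixed $\e$, is checked in the Appendix, so that no result of \cite{CF16} is assumed. The contents are as follows.

\begin{itemize}\setlength{\itemsep}{0pt}
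\item[1.] Introduction
\item[2.] Convergence results
\begin{itemize}
\item[2.1.] Notation
\item[2.2.] Assumptions and solutions
\item[2.3.] Convergence theorem
\end{itemize}
\item[3.] Uniform estimates
\begin{itemize}
\item[3.1.] Two consequences of convexity
\item[3.2.] Energy and residual
\end{itemize}
\item[4.] Proof of the convergence theorem
\item[5.] Error estimate
\item[6.] Appendix
\end{itemize}

\section{Convergence results}

This section fixes the setting, which is that of \cite{CF16}.

\subsection{Notation}

Put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{z\in H^2(\Omega):\partial_\nu z=0\text{ on }\Gamma\}$, so that $V\subset H\subset V^*$. We write $(\cdot,\cdot)_H$ and $|\cdot|_H$ also for vector fields, and $\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$. The inner product and the norm of $L^2(Q)=L^2(0,T;H)$ are $(\cdot,\cdot)_Q$ and $\|\cdot\|$.

The mean value of $v\in V^*$ is $m(v):=\langle v,1\rangle/|\Omega|$. If $m(v)=0$, let $\N v$ be the unique element of $V$ with mean value zero such that
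\[
(\nabla\N v,\nabla z)_H=\langle v,z\rangle\quad\text{for all }z\in V.
\]
We equip $V^*$ with the equivalent Hilbert norm given by $|v|_{V^*}^2:=|\nabla\N(v-m(v))|_H^2+m(v)^2$. On elements of mean value zero, the corresponding inner product is $\langle v,\N w\rangle$.

\subsection{Assumptions and solutions}

\begin{itemize}
\item[(A1)] $\beta=\partial\widehat\beta$, where $\widehat\beta:\R\to[0,+\infty]$ is convex and lower semicontinuous, $\widehat\beta(0)=0$, and $D(\beta)$ has nonempty interior.
\item[(A2)] $\widehat\beta(r)\ge c_1r^2-c_2$ on $\R$, with $c_1,c_2>0$.
\item[(A3)] For $\e\in(0,1]$, the function $\pi_\e:\R\to\R$ is Lipschitz and
$|\pi_\e(0)|+|\pi_\e'|_{L^\infty(\R)}\le c_3\sigma(\e)$.
Here $\sigma$ is continuous and strictly increasing on $[0,1]$, with $\sigma(0)=0$ and $\sigma(1)=1$.
\item[(A4)] $g\in L^2(Q)$, $h\in L^2(\Sigma)$ and $f\in L^2(0,T;V)$ satisfy, a.e.\ in $(0,T)$,
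\[
(\nabla f,\nabla z)_H=(g,z)_H+\int_\Gamma hz\,d\Gamma\quad\text{for all }z\in V.
\]
\item[(A5)] $u_0\in H$, $\widehat\beta(u_0)\in L^1(\Omega)$, and $m_0:=m(u_0)$ is interior to $D(\beta)$. The data $u_{0\e}\in V$ have mean value $m_0$ and tend to $u_0$ in $H$. The quantities $|u_{0\e}|_H^2$, $\e|\nabla u_{0\e}|_H^2$ and $\int_\Omega\widehat\beta(u_{0\e})\,dx$ are bounded for $\e\in(0,1]$.
\item[(A6)] (A4) holds with $h=0$.
\end{itemize}

We work in either of two cases. To each we attach a threshold $\bar\e$ and a rate $\rho$.

\medskip\noindent
\emph{Case I.} Assume (A1)--(A5). Let $\bar\e$ be the largest number in $(0,1]$ with $c_3\sigma(\bar\e)\le c_1/2$, and put $\rho(\e):=\e^{1/3}+\sigma(\e)$.

\smallskip\noindent
\emph{Case II.} Assume (A1), (A3) with $\sigma(\e)=\e^{1/2}$, (A5) and (A6). Put $\bar\e:=1$ and $\rho(\e):=\e^{1/2}$.

\paragraph{Definition 2.1.}
{\it A solution of {\rm(P)$_\e$} consists of
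\[
u_\e\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad
\mu_\e\in L^2(0,T;V),\quad \xi_\e\in L^2(Q)
\]
such that $u_\e(0)=u_{0\e}$ and
\begin{gather}
\langle u_\e',z\rangle+(\nabla\mu_\e,\nabla z)_H=0\quad\text{for all }z\in V,\text{ a.e.\ in }(0,T),\label{e1}\\
\mu_\e+f=-\e\Delta u_\e+\xi_\e+\pi_\e(u_\e),\quad\xi_\e\in\beta(u_\e)\quad\text{a.e.\ in }Q.\label{e2}
\end{gather}}

\paragraph{Definition 2.2.}
{\it A weak solution of {\rm(P)} consists of $u\in H^1(0,T;V^*)\cap L^\infty(0,T;H)$ and $\mu,\xi\in L^2(0,T;V)$ such that $u(0)=u_0$ and
\begin{gather}
\langle u',z\rangle+(\nabla\mu,\nabla z)_H=0\quad\text{for all }z\in V,\text{ a.e.\ in }(0,T),\label{p1}\\
\mu+f=\xi,\quad\xi\in\beta(u)\quad\text{a.e.\ in }Q.\label{p2}
\end{gather}}

\subsection{Convergence theorem}

\paragraph{Theorem 2.3.}
{\it In Case I or Case II, let $(u_\e,\mu_\e,\xi_\e)$ be any solution of {\rm(P)$_\e$}, for each $\e\in(0,1]$. Then {\rm(P)} has a weak solution $(u,\mu,\xi)$ such that, as $\e\searrow0$,
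\begin{gather}
u_\e\to u\quad\text{strongly in }C([0,T];V^*),\label{c1}\\
u_\e\to u\quad\text{weakly star in }H^1(0,T;V^*)\cap L^\infty(0,T;H),\label{c2}\\
\e u_\e\to0\quad\text{strongly in }L^\infty(0,T;V)\cap L^2(0,T;W),\label{c3}\\
\pi_\e(u_\e)\to0\quad\text{strongly in }L^\infty(0,T;H),\label{c4}
\end{gather}
and, along a subsequence,
\begin{equation}\label{c5}
\mu_\e\to\mu\quad\text{weakly in }L^2(0,T;V),\qquad
\xi_\e\to\xi\quad\text{weakly in }L^2(0,T;H).
\end{equation}
All weak solutions of {\rm(P)} have the same component $u$. If $\beta$ is single-valued, they also have the same $\mu$ and $\xi$.}

\medskip
This is \cite[Theorem~2.3]{CF16}, where the convergence in $L^2(0,T;W)$ is stated only in the weak sense.

\section{Uniform estimates}

From now on $\e\in(0,\bar\e]$, and $C$ denotes constants that depend on the data but not on $\e$.

\subsection{Two consequences of convexity}

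Put $B(z):=\int_\Omega\widehat\beta(z)\,dx\in[0,+\infty]$. If $v,\eta\in H$ and $\eta\in\beta(v)$ a.e., the definition of the subdifferential gives
\begin{equation}\label{sub}
B(v)\le B(z)+(\eta,v-z)_H\quad\text{for all }z\in H.
\end{equation}
In particular, $B(v)\le(\eta,v)_H<\infty$.

We also use the Neumann heat semigroup $(S_\tau)$ on $H$, whose generator is $\Delta$ with domain $W$. It has the form $S_\tau v(x)=\int_\Omega K_\tau(x,y)v(y)\,dy$, where $K_\tau$ is nonnegative and symmetric and $\int_\Omega K_\tau(x,y)\,dy=1$ (see, e.g., \cite{Dav89}).

\paragraph{Lemma 3.1.}
{\it Let $v\in W$ and $\eta\in H$ satisfy $m(v)=m_0$ and $\eta\in\beta(v)$ a.e.\ in $\Omega$. Then
\begin{gather}
(\eta,\Delta v)_H\le0,\label{sign}\\
|m(\eta)|\le C\bigl(1+|\eta-m(\eta)|_H\,|v|_H\bigr).\label{mean}
\end{gather}}

\paragraph{Proof.}
By Jensen's inequality,
\[
B(S_\tau v)\le\int_\Omega\!\int_\Omega K_\tau(x,y)\,\widehat\beta(v(y))\,dy\,dx=B(v).
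\]
Hence \eqref{sub} with $z=S_\tau v$ gives $(\eta,S_\tau v-v)_H\le0$. Dividing by $\tau$ and letting $\tau\searrow0$ proves \eqref{sign}.

Next, fix $\delta>0$ such that $m_0\pm\delta\in D(\beta)$. Since $B(v)\ge0$ and $(\eta,v-m_0)_H=(\eta-m(\eta),v)_H$, the choice $z=m_0\pm\delta$ in \eqref{sub} gives
\[
\pm\delta|\Omega|\,m(\eta)\le|\Omega|\,\widehat\beta(m_0\pm\delta)+(\eta-m(\eta),v)_H .
\]
This proves \eqref{mean}.\hfill$\Box$

\subsection{Energy and residual}

Taking $z=1$ in \eqref{e1} shows that $m(u_\e(t))=m_0$ for all $t$. The same equation gives $\nabla\N u_\e'=-\nabla\mu_\e$, so that $|u_\e'|_{V^*}=|\nabla\mu_\e|_H$. Multiplying \eqref{e2} by $\Delta u_\e$ and using \eqref{sign}, we get
\begin{equation}\label{lap}
\e|\Delta u_\e|_H^2\le\bigl(\nabla(\mu_\e+f),\nabla u_\e\bigr)_H+\bigl(\pi_\e(u_\e),\Delta u_\e\bigr)_H
\quad\text{a.e.\ in }(0,T).
\end{equation}
Finally, with $\widehat\pi_\e(r):=\int_0^r\pi_\e$, assumption (A3) implies
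\begin{equation}\label{pi}
|\pi_\e(r)|\le c_3\sigma(\e)(1+|r|),\qquad|\widehat\pi_\e(r)|\le c_3\sigma(\e)(1+r^2).
\end{equation}

\paragraph{Lemma 3.2.}
{\it In both cases,
\[
|u_\e|_{L^\infty(0,T;H)}+\e^{1/2}|\nabla u_\e|_{L^\infty(0,T;H)}+|u_\e'|_{L^2(0,T;V^*)}+\|\nabla\mu_\e\|\le C.
\]}

\paragraph{Proof.}
For $z\in V$ define the energy
\[
E(z):=\frac\e2|\nabla z|_H^2+B(z)+\int_\Omega\widehat\pi_\e(z)\,dx .
\]
The function $E(u_\e(\cdot))$ is integrable, because $0\le B(u_\e)\le(\xi_\e,u_\e)_H$. Put $u_\e(s):=u_{0\e}$ for $s<0$ and $d_\tau(s):=u_\e(s)-u_\e(s-\tau)$. As $\tau\searrow0$, we have $d_\tau\to0$ in $L^2(0,T;V)$ and $d_\tau/\tau\to u_\e'$ in $L^2(0,T;V^*)$.

We apply convexity to the first term of $E$, inequality \eqref{sub} to the second, and Taylor's formula to the third. In view of \eqref{e2}, for a.a.\ $s\in(0,T)$ this gives
\[
E(u_\e(s))-E(u_\e(s-\tau))\le\bigl(\mu_\e(s)+f(s),d_\tau(s)\bigr)_H+c_3|d_\tau(s)|_H^2 .
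\]
Integration over $(0,t)$ and division by $\tau$ yield
\[
\frac1\tau\int_{t-\tau}^tE(u_\e)\,ds-E(u_{0\e})\le\int_0^t\Bigl\langle\frac{d_\tau}\tau,\,\mu_\e+f+c_3d_\tau\Bigr\rangle ds .
\]
Let $\tau\searrow0$ at a Lebesgue point $t$ of $E(u_\e(\cdot))$. By \eqref{e1}, the right-hand side tends to
\[
-\int_0^t\bigl(\nabla\mu_\e,\nabla(\mu_\e+f)\bigr)_H\,ds
\le-\frac12\int_0^t|\nabla\mu_\e|_H^2\,ds+\frac12\|\nabla f\|^2 .
\]
Using (A5) and \eqref{pi}, we obtain for a.a.\ $t$
\begin{equation}\label{en}
\frac12\int_0^t|\nabla\mu_\e|_H^2\,ds+\frac\e2|\nabla u_\e(t)|_H^2+B(u_\e(t))\le C+c_3\sigma(\e)|u_\e(t)|_H^2 .
\end{equation}
It therefore suffices to bound $u_\e$ in $L^\infty(0,T;H)$.

In Case I this bound follows from \eqref{en} itself, by (A2) and $c_3\sigma(\e)\le c_1/2$.

In Case II we have $(\nabla f,\nabla u_\e)_H=(g,u_\e)_H$ by (A6), and $(\nabla\mu_\e,\nabla u_\e)_H=-\frac12\frac d{dt}|u_\e|_H^2$ by \eqref{e1}. Thus \eqref{lap}, Young's inequality and \eqref{pi} with $\sigma(\e)^2=\e$ give
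\[
\frac d{dt}|u_\e|_H^2+\e|\Delta u_\e|_H^2\le2(g,u_\e)_H+\frac1\e|\pi_\e(u_\e)|_H^2\le|g|_H^2+C\bigl(1+|u_\e|_H^2\bigr).
\]
By Gronwall's lemma,
\begin{equation}\label{II}
|u_\e|_{L^\infty(0,T;H)}^2+\e\|\Delta u_\e\|^2\le C\qquad\text{in Case II},
\end{equation}
and the proof is complete.\hfill$\Box$

\paragraph{Lemma 3.3.}
{\it In both cases, with $R_\e$ as in \eqref{res},
\begin{gather}
|\pi_\e(u_\e)|_{L^\infty(0,T;H)}+\|\e\Delta u_\e\|+\|R_\e\|\le C\rho(\e),\label{small}\\
\|\xi_\e\|+|\mu_\e|_{L^2(0,T;V)}\le C.\label{bdd}
\end{gather}}

\paragraph{Proof.}
By \eqref{pi} and Lemma~3.2, the first term in \eqref{small} is at most $C\sigma(\e)$. So \eqref{small} reduces to a bound for $y:=\|\e\Delta u_\e\|$. In Case II this bound is contained in \eqref{II}. In Case I, note that
\[
\|\e\nabla u_\e\|^2=-\e\,(u_\e,\e\Delta u_\e)_Q\le C\e y .
\]
Multiplying \eqref{lap} by $\e$ and integrating in time, we find
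\[
y^2\le\|\nabla(\mu_\e+f)\|\,\|\e\nabla u_\e\|+\|\pi_\e(u_\e)\|\,y\le C(\e y)^{1/2}+C\sigma(\e)y .
\]
One of the last two terms is at least $y^2/2$. Hence $y\le C\e^{1/3}$ or $y\le C\sigma(\e)$, and \eqref{small} follows.

Since $\xi_\e=\mu_\e+f+R_\e$, the Poincar\'e--Wirtinger inequality now gives
\[
\|\xi_\e-m(\xi_\e)\|\le C\|\nabla(\mu_\e+f)\|+\|R_\e\|\le C.
\]
By \eqref{mean} and Lemma~3.2, $m(\xi_\e)$ is bounded in $L^2(0,T)$. Thus $\xi_\e$ and $\mu_\e=\xi_\e-f-R_\e$ are bounded in $L^2(Q)$. Together with the bound for $\nabla\mu_\e$, this is \eqref{bdd}.\hfill$\Box$

\section{Proof of the convergence theorem}

We first record the usual $V^*$ estimate for (P), keeping track of residuals.

\paragraph{Lemma 4.1.}
{\it For $i=1,2$, let $u_i\in H^1(0,T;V^*)\cap L^2(Q)$ and $\mu_i\in L^2(0,T;V)$ satisfy \eqref{p1} and $m(u_i(0))=m_0$. Let $\xi_i\in L^2(Q)$ satisfy $\xi_i\in\beta(u_i)$ a.e., and put $R_i:=\xi_i-\mu_i-f$. Then $w:=u_1-u_2$ obeys
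\begin{equation}\label{stab}
|w|_{C([0,T];V^*)}^2+2(\xi_1-\xi_2,w)_Q\le2|w(0)|_{V^*}^2+4\|R_1-R_2\|\,\|w\|,
\end{equation}
and both terms on the left are nonnegative.}

\paragraph{Proof.}
We have $m(w(t))=0$ for all $t$, so the difference of the two equations \eqref{p1} may be tested by $\N w$. This gives
\[
|w(t)|_{V^*}^2+2\int_0^t(\xi_1-\xi_2,w)_H\,ds=|w(0)|_{V^*}^2+2\int_0^t(R_1-R_2,w)_H\,ds .
\]
As $\beta$ is monotone, both terms on the left are nonnegative. Each is therefore at most $|w(0)|_{V^*}^2+2\|R_1-R_2\|\,\|w\|$.\hfill$\Box$

\paragraph{Proof of Theorem 2.3.}
Lemmas~3.2 and~3.3 give \eqref{c3} and \eqref{c4}, since $|z|_{H^2(\Omega)}\le C(|z|_H+|\Delta z|_H)$ on $W$. Applying \eqref{stab} to the solutions with parameters $\e,\e'\in(0,\bar\e]$, we get
\[
|u_\e-u_{\e'}|_{C([0,T];V^*)}^2\le2|u_{0\e}-u_{0\e'}|_{V^*}^2+C\bigl(\rho(\e)+\rho(\e')\bigr).
\]
By Cauchy's criterion, \eqref{c1} holds for some $u$, and $u(0)=u_0$. The bounds of Lemma~3.2 then imply \eqref{c2}. By \eqref{bdd}, we have \eqref{c5} along a subsequence, for some $\mu$ and $\xi$. Passing to the limit in the linear relations \eqref{e1} and $\xi_\e=\mu_\e+f+R_\e$, we obtain \eqref{p1} and $\xi=\mu+f\in L^2(0,T;V)$.

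Next we show that $\xi\in\beta(u)$. By \eqref{c1}, \eqref{c5} and \eqref{small}, along the subsequence,
\[
(\xi_\e,u_\e)_Q=\int_0^T\langle u_\e,\mu_\e+f\rangle\,dt+(R_\e,u_\e)_Q\longrightarrow(\xi,u)_Q .
\]
The resolvent $(I+\beta)^{-1}$ is a Lipschitz function on $\R$. Put $z:=(I+\beta)^{-1}(u+\xi)$ and $\eta:=u+\xi-z$. Then $z,\eta\in L^2(Q)$ and $\eta\in\beta(z)$ a.e., so monotonicity gives
\[
0\le(\xi_\e-\eta,u_\e-z)_Q\longrightarrow(\xi-\eta,u-z)_Q=-\|u-z\|^2 .
\]
Hence $z=u$ and $\xi=\eta\in\beta(u)$ a.e.\ in $Q$. Thus $(u,\mu,\xi)$ is a weak solution of (P).

Finally, any two weak solutions have zero residuals and the same initial value. By \eqref{stab}, their first components coincide. If $\beta$ is single-valued, \eqref{p2} then determines $\xi$ and $\mu$.\hfill$\Box$

\section{Error estimate}

The rates of convergence require no further estimate.

\paragraph{Theorem 5.1.}
{\it In Case I or Case II, let $(u_\e,\mu_\e,\xi_\e)$ solve {\rm(P)$_\e$} with $\e\in(0,\bar\e]$, and let $(u,\mu,\xi)$ be any weak solution of {\rm(P)}. Then
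\[
|u_\e-u|_{C([0,T];V^*)}^2+2\int_0^T(\xi_\e-\xi,u_\e-u)_H\,dt\le2|u_{0\e}-u_0|_{V^*}^2+C\rho(\e).
\]}

\paragraph{Proof.}
Apply \eqref{stab} with the residuals $R_\e$ and $0$, and use \eqref{small} and $\|u_\e-u\|\le C$.\hfill$\Box$

\paragraph{Remark 5.2.}
Suppose that $\sigma(\e)=\e^{1/2}$ and $|u_{0\e}-u_0|_{V^*}\le C\e^{1/4}$. The right-hand side is then at most $C\e^{1/3}$ in Case I and $C\e^{1/2}$ in Case II. These are Theorems~5.1 and~6.1 of \cite{CF16}.

\section{Appendix}

The solvability of (P)$_\e$ for fixed $\e$ is known (cf.\ \cite{KNP95} and \cite[Proposition~2.1]{CF16}), and Sections~3--5 do not depend on how a solution is constructed. For completeness we derive it, in the spirit of \cite{KNP95,KY}, from three textbook facts.

\begin{itemize}
\item[(i)] Let $\varphi$ be proper, convex and lower semicontinuous on a Hilbert space $X$, and let $\omega\ge0$, $F\in L^2(0,T;X)$ and $\varphi(v_0)<\infty$. Then $v'+\partial\varphi(v)\ni\omega v+F$, $v(0)=v_0$, has a solution $v\in H^1(0,T;X)$ with $\varphi(v(\cdot))$ bounded \cite[Theorem~3.6 and Proposition~3.12]{Bre73}.
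\item[(ii)] Let $\Phi(z):=\frac\e2|\nabla z|_H^2+B(z)$ on $V$ and $\Phi:=+\infty$ on $H\setminus V$. If $p\in\partial\Phi(z)$ in $H$, then $z\in W$ and $p+\e\Delta z\in\beta(z)$ a.e. This is the sum rule \cite[Proposition~2.17]{Bre73}, which applies because the resolvents of $\beta$ do not increase the Dirichlet integral.
\item[(iii)] If $G:(0,T)\times\R\to\R$ is a Carath\'eodory function and $G(t,\cdot)$ has a zero for a.a.\ $t$, then a zero can be selected measurably in $t$ \cite[Section~8.2]{AF90}.
\end{itemize}

\paragraph{Lemma A.}
{\it Under {\rm(A1)} and {\rm(A3)--(A5)}, problem {\rm(P)$_\e$} has a solution for every $\e\in(0,1]$.}

\paragraph{Proof.}
Let $X:=\{v\in V^*:m(v)=0\}$ and $\omega:=c_3^2/(2\e)$. Define $\varphi(v):=E(m_0+v)+\frac\omega2|v|_{V^*}^2$ on $X\cap V$, and $\varphi:=+\infty$ elsewhere in $X$. The function $\widehat\pi_\e(r)+c_3r^2/2$ is convex, and on $X\cap V$ we have
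\[
c_3|v|_H^2\le c_3|\nabla v|_H|v|_{V^*}\le\frac\e2|\nabla v|_H^2+\omega|v|_{V^*}^2 .
\]
Hence $\varphi(v)-\frac\e4|\nabla v|_H^2$ is convex and lower semicontinuous on $X\cap V$, in the topology of $V$. It follows that $\varphi$ is convex and that its sublevels are weakly compact in $V$, and so closed in $X$.

Apply (i) with $v_0:=u_{0\e}-m_0$ and $\langle F,z\rangle:=(\nabla f,\nabla z)_H$. Then $u:=m_0+v$ belongs to $H^1(0,T;V^*)\cap L^\infty(0,T;V)$. Put $p:=f-\N u'-\pi_\e(u)\in L^2(Q)$. The terms of $\varphi$ other than $\Phi(m_0+\cdot)$ are differentiable on $X\cap V$. The inclusion in (i) therefore says that, for a.a.\ $t$, the function $u(t)$ minimizes $\Phi(z)-(p(t),z)_H$ under the constraint $m(z)=m_0$.

The infimum under the constraint $m(z)=a$ is a convex function of $a$ which is finite near $m_0$. It has a subgradient $|\Omega|c(t)$ at $m_0$, and this means that $p(t)+c(t)\in\partial\Phi(u(t))$. By (ii), we have $u(t)\in W$ and
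\[
\xi(t):=q(t)+c(t)\in\beta(u(t))\quad\text{a.e.\ in }\Omega,\qquad\text{where }q:=p+\e\Delta u .
\]
Now \eqref{sign} gives $\e|\Delta u|_H\le|p|_H$, so that $u\in L^2(0,T;W)$ and $q\in L^2(Q)$. The constants $c$ with $q(t)+c\in\beta(u(t))$ a.e.\ are the zeros of $|u(t)-(I+\beta)^{-1}(u(t)+q(t)+c)|_H$. By (iii) we may thus take $c(\cdot)$ measurable. Since $\xi-m(\xi)=q-m(q)$, inequality \eqref{mean} shows that $c\in L^2(0,T)$. The triplet $(u,\,c-\N u',\,\xi)$ satisfies Definition~2.1.\hfill$\Box$

\end{document}
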